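\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{Counting spirals for equilibrium states\\ in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Paulin and Pollicott proved a Khintchine-type zero-one law, for Gibbs measures in negative curvature, on the spiraling of geodesics around closed geodesics and convex-cocompact subgroups. We give the almost sure asymptotics of the number of spirals, with a square-root error term, a central limit theorem and a law of the iterated logarithm. No rate of mixing of the flow is used, and cusps and many geometrically finite subgroups are allowed. We also prove a zero-one law for every nonelementary geometrically finite subgroup, with smaller limit set, of a geometrically finite Kleinian group; it has three regimes. As an application, we count the approximations of almost every real number by the quadratic irrationals in a given modular orbit.\footnote{{\bf Keywords:} geodesic flow, Gibbs measure, spiraling, Khintchine theorem, strong Borel-Cantelli lemma, quadratic irrational. {\bf AMS codes:} 37D35, 37D40, 60F15, 11J83.}
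\end{abstract}

\section{Introduction}

Consider a complete Riemannian manifold $M$ whose sectional curvatures lie between two negative constants, and a H\"older potential $F$ on $T^1M$ with pressure $P$. We assume that its Gibbs measure $m_F$ is finite, and we normalise it to have mass $1$. Fix a closed geodesic $D_0$ and $\epsilon>0$. A {\it spiral} of $v\in T^1M$ is a maximal time interval $[t,t+\ell]$ during which a lift of the geodesic of $v$ stays within distance $\epsilon$ of one lift of $D_0$. Given $\psi:[0,\infty)\to[0,\infty)$, we call it a {\it $\psi$-spiral} if $\ell\ge\psi(t)$.

Let $P_0$ be the larger of the averages of $F$ along the two orientations of $D_0$. For $M$ compact and $\psi$ Lipschitz, the theorem of Paulin and Pollicott \cite[Theo.~1.2]{PP} says that almost every $v$ has infinitely or finitely many $\psi$-spirals according as $\int^\infty e^{-(P-P_0)\psi(t)}dt$ diverges or converges. The case $F=0$ is due to Hersonsky and Paulin \cite{HP}. This is an analogue of Khintchine's theorem. We prove the analogue of Schmidt's refinement \cite{Sch} of that theorem, which counts the solutions.

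Let $N_\psi(v,T)$ be the number of $\psi$-spirals of $v$ starting in $[0,T]$. Let $p(s)$ be the mean number of spirals of length at least $s$ starting per unit time. The mean of $N_\psi(\cdot,T)$ is then
\[
\Psi(T)=\int_0^Tp(\psi(t))\,dt\;.
\]
Here is our main result in its simplest setting.

\begin{theo}\label{th:intro}
Assume that $M$ is compact. Then $p(s)\asymp e^{-(P-P_0)s}$. Let $\psi$ be Lipschitz or nondecreasing, with $\psi\to\infty$ and $\int^\infty e^{-(P-P_0)\psi(t)}dt=\infty$. Then for $m_F$-almost every $v$,
\[
N_\psi(v,T)\sim\Psi(T)\qquad(T\to\infty)\;.
\]
If $\psi$ is nondecreasing and $\psi(t+1)-\psi(t)\ge t^{-B}$ for some $B$ and all large $t$, then almost surely $N_\psi=\Psi+O(\Psi^{1/2}\log^4\Psi)$. If furthermore $\psi(t)/\log\log t\to\infty$, then $(N_\psi-\Psi)/\sqrt\Psi$ converges in law to a standard Gaussian variable, and almost surely
\begin{equation}\label{eq:lil}
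\limsup_{T\to\infty}\frac{N_\psi(v,T)-\Psi(T)}{\sqrt{2\Psi(T)\log\log\Psi(T)}}=1\;.
\end{equation}
\end{theo}

The general statement, Theorem \ref{th:main}, applies to every finite Gibbs measure. It contains \cite[Theo.~4.1]{PP}. It also covers bounded cusps (for bounded potentials) and geometrically finite subgroups with full cusps. An extension of the zero-one law to such cases was suggested in \cite[\S4]{PP} under growth and pressure gap assumptions, which we do not need. For noncompact $M$, the theorem gives a necessary and sufficient recurrence condition for the asymptotics to hold for all Lipschitz $\psi$.

Strong Borel-Cantelli lemmas and central limit theorems for shrinking targets are known for many hyperbolic maps, see \cite{CK,HNVZ}. For geodesic flows, Kelmer and Oh \cite{KO} give the order of magnitude of the time spent in shrinking tubes, away from the critical rate, and Dolgopyat, Fayad and Liu \cite{DFL} prove multiple Borel-Cantelli lemmas. Both use exponential mixing. Other zero-one laws in negative curvature are found in \cite{SV,FSU,GN,BT}.

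In Section \ref{sec:general}, we prove a zero-one law with no assumption on the stabiliser of the convex set around which geodesics spiral. It becomes explicit for Kleinian groups.

\begin{theo}\label{th:klein}
Let $\Ga_0\subset\Ga$ be nonelementary geometrically finite groups of isometries of $\HH^n_\RR$ with distinct limit sets, and with critical exponents $\delta_0$ and $\delta$. Let $k$ be the largest rank in $\Ga$ of a parabolic fixed point of $\Ga_0$, with $k=0$ if there is none. Put
\[
q_*(s)=\begin{cases}e^{-(\delta-\delta_0)s}&\text{if }\delta+\delta_0>k,\\
s^2e^{-(\delta-\delta_0)s}&\text{if }\delta+\delta_0=k,\\
s\,e^{-(2\delta-k)s}&\text{if }\delta+\delta_0<k.\end{cases}
\]
Let $\psi$ be nondecreasing and unbounded. For the Bowen-Margulis measure, almost every geodesic has infinitely (resp.~finitely) many $\psi$-spirals around the convex hull of the limit set of $\Ga_0$ if $\int^\infty q_*(\psi(t))\,dt$ diverges (resp.~converges). In particular, its spirals $[t,t+\ell]$ satisfy
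\[
\limsup_{t\to\infty}\frac{\ell}{\log t}=\frac1{\min\{\delta-\delta_0,\,2\delta-k\}}\;.
\]
\end{theo}

The exponent $\delta-\delta_0$ of \cite{HP,PP} can therefore fail. For instance, let $\Ga$ be the Schottky product of a parabolic group of rank $2$ and of a high power of a loxodromic element. Let $\Ga_0$ be generated by this power and one of the parabolic elements. Then $\delta+\delta_0$ is close to $3/2$, while $k=2$.

We end with an arithmetic consequence. Let $\Ga$ have finite index in ${\rm PSL}_2(\mathbb Z)$, and let $\mathcal A$ be its covolume. For a real quadratic irrational $r$ with conjugate $r'$, put $h(r)=2/|r-r'|$. Fix such an $r_0$. Let $\ell_0$ be the length of the quotient of the geodesic line $(r_0,r_0')$ by its stabiliser in $\Ga$.

\begin{coro}\label{co:arith}
Let $\varphi>0$ tend to $0$ at infinity, with $\int^\infty\varphi(h)\,dh/h=\infty$. Assume that $\varphi$ is nonincreasing or that $t\mapsto\log\varphi(e^t)$ is Lipschitz. For Lebesgue almost every $x\in\RR$,
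\[
{\rm Card}\Big\{r\in\Ga\cdot\{r_0,r_0'\}: h(r)\le H,\ |x-r|\le\frac{\varphi(h(r))}{h(r)}\Big\}\sim\frac{4\ell_0}{\pi\mathcal A}\int_1^H\varphi(h)\frac{dh}h\;.
\]
\end{coro}

The corresponding zero-one law is due to Parkkonen and Paulin \cite{PaP}. For the full modular group and the Golden Ratio, the constant is $\frac{24}{\pi^2}\log\frac{1+\sqrt5}2$.

Our main tool, built in Section \ref{sec:section}, is a small cross-section of the flow whose first return map is a full shift on countably many symbols. Its construction adapts the nice sets of complex dynamics \cite{RL}. For geometrically finite hyperbolic manifolds, a different coding was given by Li and Pan \cite{LP}.

\section{Background on Gibbs states}\label{sec:back}

We refer to \cite{PPS} for this section. Let $\wt M$ be a complete simply connected smooth Riemannian manifold with sectional curvatures in $[-\kappa^2,-1]$. Let $(g^t)$ be its geodesic flow, $\pi$ the footpoint map, and $v_\pm$ the endpoints of the geodesic of $v$. Let $\Ga$ be a nonelementary discrete group of isometries with limit set $\Lambda$, and $M=\Ga\backslash\wt M$. Put $\wt\Omega=\{v:v_\pm\in\Lambda\}$. The elements of $\Ga$ acting trivially on $\Lambda$ form a finite normal subgroup, which fixes the convex hull of $\Lambda$ pointwise. It plays no role, and we take it to be trivial to lighten the notation.

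Let $\wt F$ be a $\Ga$-invariant H\"older function on $T^1\wt M$ with finite critical exponent $\delta$. Throughout, its Gibbs measure $m=m_F$ is a probability measure. It is ergodic. It is mixing if the length spectrum of $\Ga$ is nonarithmetic, in particular if $M$ is compact or is a hyperbolic surface.

Given a basepoint $x_0$, put
\[
|\ga|=d(x_0,\ga x_0),\qquad I(x,y)=\int_x^y(\wt F-\delta),\qquad W(\ga)=e^{I(x_0,\ga x_0)}\;.
\]
Let $b_\xi(x,y)=\lim_{z\to\xi}(d(x,z)-d(y,z))$. Let $\mu^+$ and $\mu^-$ be the Patterson measures at $x_0$ of $\wt F$ and of $v\mapsto\wt F(-v)$; their support is $\Lambda$. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if $f\lesssim g\lesssim f$. We use the following facts.

\begin{itemize}
\item[(G1)] The lift of $m$ is $\rho(v_-,v_+)\,d\mu^-(v_-)\,d\mu^+(v_+)\,dt$, where
\[
\log\rho(\xi,\eta)=\lim_{x\to\xi,\,y\to\eta}\big(I(x,y)-I(x,x_0)-I(x_0,y)\big)\;.
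\]
Along geodesic rays this limit is exponentially fast, locally uniformly, so that $\rho$ is locally H\"older even if $\wt F$ is unbounded.
\item[(G2)] If $[x_0,\ga\ga'x_0]$ passes at bounded distance from $\ga x_0$, then $W(\ga\ga')\asymp W(\ga)W(\ga')$.
\item[(G3)] We have $\mu^+(\ga E)=\int_E\exp\lim_{y\to\eta}\big(I(\ga^{-1}x_0,y)-I(x_0,y)\big)\,d\mu^+(\eta)$. Hence $\mu^+(\ga E)\asymp W(\ga)\mu^+(E)$ if the rays from $\ga^{-1}x_0$ to $E$ pass at bounded distance from $x_0$.
\item[(G4)] The visual distance $d_\infty$ seen from $x_0$ satisfies (see \cite{Bou})
\[
d_\infty(\ga\xi,\ga\eta)=e^{-\frac12(b_{\ga\xi}(x_0,\ga x_0)+b_{\ga\eta}(x_0,\ga x_0))}\,d_\infty(\xi,\eta)\;.
\]
\end{itemize}

For a compact set $K\subset T^1M$, let $\omega_K(t)=m\{v:g^sv\notin K\text{ for }0\le s\le t\}$. We shall consider two recurrence conditions, both trivially true if $M$ is compact:
\begin{itemize}
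\item[(R1)] $\int_1^\infty\omega_K(t)\,dt/t<\infty$ for some $K$;
\item[(R2)] $\omega_K(t)=O(t^{-1-c})$ for some $K$ and some $c>0$.
\end{itemize}

Finally, we recall the G\'al-Koksma lemma, see \cite[Lem.~1.5]{Har}.

\begin{lemm}\label{le:GK}
Let $Y_i\ge0$ be random variables with bounded means $\EE Y_i\lesssim v_i$. Assume that ${\rm Var}\sum_{i\in J}Y_i\lesssim\sum_{i\in J}v_i$ for all finite intervals $J$. Then, with $V_n=2+\sum_{i<n}v_i$, almost surely $\sum_{i<n}(Y_i-\EE Y_i)=O(V_n^{1/2}\log^{7/4}V_n)$.
\end{lemm}

\section{A Markov section for Gibbs states}\label{sec:section}

A {\it target} is a nonempty closed convex subset $D$ of $\wt M$ such that $\Lambda\not\subset\partial_\infty D$ and such that each compact set meets only finitely many distinct sets $\ga D$.

\begin{lemm}
If $D$ is a target, then $\Lambda\cap\partial_\infty D$ is nowhere dense in $\Lambda$.
\end{lemm}

\begin{proof}
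Otherwise its interior $O$ contains both fixed points of a loxodromic element $\ga$. All the sets $\ga^nD$ contain the axis of $\ga$, so $\ga^jD=D$ for some $j\ge1$. Then $\Lambda=\bigcup_n\ga^{jn}O\subset\partial_\infty D$, a contradiction.
\end{proof}

Fix a target $D$. The lemma also applies to the fixed set of any nontrivial elliptic element. By Baire's theorem, there are distinct points $\xi_\pm\in\Lambda-\Ga\partial_\infty D$ with trivial stabilisers. Take $x_0$ on the line $(\xi_-,\xi_+)$, and let $B^\pm_r$ be the open ball of centre $\xi_\pm$ and radius $r$ in $\Lambda$. Given open sets $B^\pm_r\subset R^\pm\subset B^\pm_{2r}$, put
\[
\Sigma=\{w\in\wt\Omega:\ w_\pm\in R^\pm,\ b_{w_-}(\pi w,x_0)=0\}\simeq R^-\times R^+\;.
\]
Let $L(r)$ be the least value of $|\ga|$ over the $\ga\ne e$ such that $\ga B^+_{2r}$ meets $B^+_{2r}$ or $\ga B^-_{2r}$ meets $B^-_{2r}$. As $r\to0$, we have $L(r)\to\infty$, and $\Sigma$ shrinks to a vector based at $x_0$. So for small $r$, the set $\Sigma$ embeds in $T^1M$ and its first return time satisfies $\tau\ge1$.

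By ergodicity, $(T^1M,m)$ is the suspension with roof $\tau$ of the first return map $\sigma:\Sigma\to\Sigma$. This map preserves the probability measure $\PP$ proportional to $\rho\;\mu^-\otimes\mu^+$, and $\bar\tau=\EE\tau$ is finite. Define $a_0(w)\in\Ga$ by $g^{\tau(w)}w=a_0(w)\,\sigma w$, and put $a_n=a_0\circ\sigma^n$ and $\tau_n=\sum_{0\le i<n}\tau\circ\sigma^i$. We call the $a_n$ the {\it symbols} of $w$, and the piece of orbit with times in $[\tau_n,\tau_{n+1})$ its {\it $n$-th block}.

\begin{prop}\label{pr:section}
For every small enough $r$, one can choose $R^\pm$ and a set $\cS_R\subset\Ga$ with the following properties.
\begin{enumerate}
\item The orbit of $w\in\Sigma$ meets $\ga\Sigma$ at a positive time if and only if $\ga\in\cS_R$ and $w_+\in\ga R^+$. For $\ga\in\cS_R$, we have $\PP(w_+\in\ga R^+)\asymp W(\ga)$. The point $w_+$ and the sequence $(a_n)_{n\ge0}$ determine each other, as do $w_-$ and $(a_n)_{n<0}$. Moreover $\tau_n=b_{w_-}(a_0\cdots a_{n-1}x_0,x_0)$ and $|a_0|-2\le\tau\le|a_0|$.
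\item If $w,w'$ have the same symbols $a_i$ for $|i|\le k$, then $|\tau(w)-\tau(w')|$ and $d(\pi g^tw,\pi g^tw')$, for $0\le t\le\tau(w)$, are at most $\vartheta_r2^{-k}$, where $\vartheta_r\to0$ as $r\to0$. The conditional laws of the forward endpoint given $w_-$ and given $w'_-$ have densities with ratio $1+O(2^{-k})$.
\item If $k\ge0$, the event $A$ depends on $(a_i)_{i<n}$ and the event $B$ depends on $(a_i)_{i\ge n+k}$, then
\begin{equation}\label{eq:mix}
|\PP(A\cap B)-\PP(A)\PP(B)|\le2^{-k-1}\PP(A)\PP(B)\;.
\end{equation}
\item There is a finite set $\Phi\subset\Ga$ such that, for all but finitely many $\ga\in\Ga$, some element $\ga^*=f\ga f'$ with $f,f'\in\Phi$ lies in $\cS_R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be the union of $\Lambda$ and its convex hull. Choose open neighbourhoods $V^\pm$ of $\xi_\pm$ in $X-\{x_0\}$, with disjoint closures, such that every geodesic from $V^-$ to $V^+$ meets $B(x_0,1)$. Put
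\[
\cS=\{\ga:\ga(X-V^-)\subset V^+\}=\{\ga:\ga^{-1}(X-V^+)\subset V^-\}\;.
\]
This is a semigroup which does not contain $e$. For $\ga\in\cS\cup\{e\}$ and $\eta\in V^+\cap\Lambda$, the ray $[x_0,\ga\eta)$ passes within distance $1$ of $\ga x_0$.

\smallskip\noindent{\it Construction of $R^\pm$.}
Let $\ga\ne\ga'$ in $\cS\cup\{e\}$ be such that $|\ga|\le|\ga'|$ and $\ga B^+_{2r}$ meets $\ga'B^+_{2r}$. Some ray from $x_0$ passes within distance $1$ of both $\ga x_0$ and $\ga'x_0$. Hence $|\ga'|-|\ga|\ge|\ga^{-1}\ga'|-4\ge L(r)-4$. For every $\eta\in B^+_{2r}$, it follows that
\[
b_{\ga'\eta}(\ga x_0,\ga'x_0)\ge|\ga'|-2-|\ga|\ge L(r)-6\;.
\]
By (G4), the map $\ga^{-1}\ga'$ is $\theta$-Lipschitz on $B^+_{2r}$, with $\theta=e^{6-L(r)}$. We assume that $\theta\le1/4$.

Make $\cS\cup\{e\}$ a graph by joining $\ga$ and $\ga'$ when $\ga B^+_r$ meets $\ga'B^+_r$. We claim that if $E$ is a finite connected set of vertices and $\ga$ is a shortest element of $E$, then $EB^+_r\subset\ga B^+_{2r}$. Indeed, let $E'$ be a component of $E-\{\ga\}$, with shortest element $\ga'$. By induction, $E'B^+_r\subset\ga'B^+_{2r}$. The set $\ga^{-1}\ga'B^+_{2r}$ meets $B^+_r$ and has diameter at most $4r\theta\le r$. It is therefore contained in $B^+_{2r}$, which proves the claim.

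Let $R^+$ be the union of the sets $\ga B^+_r$ for $\ga$ in the component of $e$. Then $B^+_r\subset R^+\subset B^+_{2r}$. Left multiplication by $\ga\in\cS$ preserves connectedness, so $\ga R^+\subset R^+$ as soon as $\ga R^+$ meets $R^+$. Define $R^-$ in the same way from $\cS^{-1}$, and let
\[
\cS_R=\{\ga\in\cS:\ \ga R^+\subset R^+,\ \ga^{-1}R^-\subset R^-\}\;.
\]
For $\ga\in\cS_R$, the maps $\ga^{\pm1}$ are $\theta$-Lipschitz on $R^\pm$.

\smallskip\noindent(1)
Suppose that $g^tw=\ga w'$ with $w,w'\in\Sigma$ and $t>0$. Then $|\ga|\ge L(r)$, and $\ga^{\pm1}x_0\to\xi_\pm$ uniformly as $r\to0$. By the convergence property of the action on $X$, we have $\ga\in\cS$ if $r$ is small. Since $\ga^{\pm1}R^\pm$ meets $R^\pm$, we get $\ga\in\cS_R$.

Conversely, let $\ga\in\cS_R$ and $w_+\in\ga R^+$. As $w_-\in R^-\subset\ga R^-$, the orbit of $w$ meets $\ga\Sigma$. It does so at a positive time, because $\ga^{-1}\notin\cS\cup\{e\}$. The estimate of the probability is (G3).

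The set $\ga\Sigma$ is met before $\ga'\Sigma$ exactly when $\ga^{-1}\ga'\in\cS$. Hence $w_+$ determines $(a_n)_{n\ge0}$. In the other direction, $w_+$ belongs to $a_0\cdots a_{k-1}R^+$, which has diameter at most $4r\theta^k$. The past is symmetric. The statements on $\tau_n$ and $\tau$ follow from the cocycle relation for $b$ and from the choice of $V^\pm$.

\smallskip\noindent(2)
Near $(\xi_-,\xi_+)$, both $\log\rho$ and $(w_-,w_+)\mapsto\pi w$ are $\nu$-H\"older for some $\nu>0$. Take $r$ so small that $\theta^\nu\le1/4$. The above bound on diameters gives the statement on densities. It also shows that the endpoints of the two blocks are $O(r^\nu2^{-k})$-close, and we conclude by convexity of the distance.

\smallskip\noindent(3)
Let $[f]$ be the $\nu$-H\"older seminorm of a function $f$ on $R^+$. For an event $A$ depending on $w_-$, put
\[
f_A(\eta)=\PP(A\mid w_+=\eta)=\int_A\rho(\cdot,\eta)\,d\mu^-\Big/\int_{R^-}\rho(\cdot,\eta)\,d\mu^-\;.
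\]
Then $[\log f_A]\le C$ and $[f_A]\le C\,\PP(A)$, with $C$ independent of $A$ and $r$. Put $J_a=f_{\{a_{-1}=a\}}$ and $\mathcal Lf(\eta)=\sum_aJ_a(\eta)f(a\eta)$. Since $(\sigma^{-1}w)_+=a_{-1}w_+$, we have $\PP(A\mid(\sigma^kw)_+=\eta)=\mathcal L^kf_A(\eta)$. Since $\sum_aJ_a=1$,
\[
\mathcal Lf(\eta)-\mathcal Lf(\eta')=\sum_aJ_a(\eta)\big(f(a\eta)-f(a\eta')\big)+\sum_a\big(J_a(\eta)-J_a(\eta')\big)\big(f(a\eta')-f(\eta')\big).
\]
Thus $[\mathcal Lf]\le(\theta^\nu+C(4r)^\nu)[f]\le[f]/2$ for small $r$. The function $\mathcal L^kf_A$ then has mean $\PP(A)$ and oscillation at most $2^{-k-1}\PP(A)$. This is \eqref{eq:mix}.

\smallskip\noindent(4)
This argument goes back to \cite{AMS}. By the convergence property, there are open neighbourhoods $U^\pm$ of $\xi_\pm$ in $X$ such that every $\ga$ with $\ga^{\pm1}x_0\in U^\pm$ lies in $\cS_R$. By minimality, there is a finite symmetric set $\Phi$ with $\Lambda\subset\Phi U^+$ and $\Lambda\subset\Phi U^-$. If $|\ga|$ is large, then $\ga\Phi x_0$ and $\ga^{-1}\Phi x_0$ are small subsets of $X$ close to $\Lambda$. They therefore lie in some $f^{-1}U^+$ and some $f'U^-$ respectively, and then $f\ga f'\in\cS_R$.
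\end{proof}

We now record two ways to compare probabilities with weights. For lower bounds, let $E\subset\Ga$. Suppose that for each $\ga\in E$, the vectors $w$ with $w_+\in\ga^*R^+$ reach $\ga^*\Sigma$ in at most $n_0$ returns. These events then have multiplicity at most $n_0({\rm Card}\,\Phi)^2$, so that
\begin{equation}\label{eq:lower}
\PP\Big(w_+\in\bigcup_{\ga\in E}\ga^*R^+\Big)\gtrsim\frac1{n_0}\sum_{\ga\in E}W(\ga)\;.
\end{equation}

For upper bounds, fix a large radius $R_0$. Let $\cM$ be the set of $\beta\in\Ga$ such that some orbit segment in $\wt\Omega$, going from $B(x_0,R_0)$ to $B(\beta x_0,R_0)$, does not meet $\Ga\Sigma$ in its interior. Suppose that the $0$-th block of $w$ passes successively within distance $R_0$ of $d$ points of $\Ga x_0$. This gives a {\it factorisation} $a_0=\beta_0\cdots\beta_d$ with $\beta_i\in\cM$, and $W(a_0)\asymp\prod W(\beta_i)$ by (G2). Hence, for every $E\subset\cM^{d+1}$,
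\begin{equation}\label{eq:upper}
\EE\big[\text{number of factorisations which lie in }E\bigm|w_-\big]\lesssim\sum_{(\beta_i)\in E}\ \prod_iW(\beta_i)\;.
\end{equation}
The next lemma is close to one direction of the finiteness criterion of Pit and Schapira \cite{PS}.

\begin{lemm}\label{le:pieces}
We have $\sum_{\beta\in\cM}(1+|\beta|)W(\beta)<\infty$.
\end{lemm}

\begin{proof}
Let $\Sigma'$ be the section obtained with $r/4$ instead of $r$, and define $\beta^*=f\beta f'$ with respect to it. Let $c$ be a segment witnessing that $\beta\in\cM$. Consider an orbit segment from $\Sigma'$ to $\beta^*\Sigma'$. Its endpoints are at bounded distance from those of $fc$. So, away from end pieces of bounded length, it is as close to $fc$ in $T^1\wt M$ as we wish.

The endpoints at infinity of the vectors of $\Sigma'$ lie in $B^\pm_{r/2}$. A crossing of $\Ga\Sigma'$ away from the end pieces would therefore force $fc$ to cross $\Ga\Sigma$. Hence $\beta^*\Sigma'$ is reached in a bounded number $n_0$ of returns, and $1+|\beta|\lesssim\tau'_{n_0}$ on that event. By bounded multiplicity, the sum is $O(1+\EE'\tau'_{n_0})$, which is finite.
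\end{proof}

Let $K$ be a compact set containing the image of $\Sigma$. Let $Z(w)\ge1$ be the number of integers $j\in[0,\tau(w))$ such that the orbit of $w$ visits $K$ during $[j,j+1]\cap[0,\tau(w)]$.

\begin{lemm}\label{le:moments}
We have $\EE[Z\tau]<\infty$, and $\EE Z^d<\infty$ for all $d$. Condition {\rm(R1)} implies $\EE[\tau\log\tau]<\infty$, and {\rm(R2)} implies $\EE\tau^2<\infty$.
\end{lemm}

\begin{proof}
For $R_0$ large, $Z^d$ is at most a constant times the number of factorisations with $d+1$ factors. Also $\tau\le|\beta_0|+|\beta_1|$ if $a_0=\beta_0\beta_1$. The first claims thus follow from \eqref{eq:upper} and Lemma \ref{le:pieces}.

We may enlarge $K$ in (R1) and (R2). In the $0$-th block, the times from which $K$ is reached within time $t$ have measure at most $(t+1)Z$. Hence $\EE(\tau-(t+1)Z)^+\le\bar\tau\,\omega_K(t)$, and
\[
\EE[\tau\,;\ \tau/Z\ge2t+2]\le2\bar\tau\,\omega_K(t)\;.
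\]
Under (R1), this gives $\EE[\tau\log^+(\tau/Z)]<\infty$, and we add $\EE[\tau\log Z]<\infty$. Under (R2), it gives $\EE(\tau/Z)^{2+c/2}<\infty$, and H\"older's inequality concludes.
\end{proof}

\section{Counting spirals for Gibbs states}\label{sec:count}

Let $D$ be a target, $\Ga_0$ its stabiliser in $\Ga$, and $D_\epsilon$ its closed $\epsilon$-neighbourhood. The {\it spirals} of $v$ are the nonempty intervals $\{t:\pi g^tv\in\ga D_\epsilon\}$, indexed by $\ga\in\Ga/\Ga_0$. Define $p$, $N_\psi$ and $\Psi$ as in the introduction, and put
\[
Q(s)=\sum_{\alpha\in\Ga_0,\ |\alpha|\ge s}W(\alpha)\;.
\]
We call $D$ {\it tame} in the following two cases (see \cite{Bow} for the terminology).
\begin{itemize}
\item[(a)] The group $\Ga_0$ is geometrically finite and contains a loxodromic element. Each of its maximal parabolic subgroups has finite index in a bounded parabolic subgroup of $\Ga$ (its cusps are {\it full}). The set $D$ is the convex hull of its limit set $\Lambda_0$.
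\item[(b)] The group $\Ga_0$ is a bounded parabolic subgroup of $\Ga$, the potential is bounded, and $D$ is a horoball such that the distinct translates of $D_\epsilon$ are disjoint.
\end{itemize}
Case (a) includes all convex-cocompact stabilisers.

Since $p$ might have jumps, we need a continuity property of either $D$ or $\psi$. We call $D$ {\it regular} if $\lim_{c\to0^+}\limsup_{s\to\infty}p(s-c)/p(s)=1$. We call $\psi$ {\it admissible} if it is nondecreasing and if, for some $A>0$,
\[
\int^\infty\big(p(\psi(t)-t^{-A})-p(\psi(t)+t^{-A})\big)\,dt<\infty\;.
\]

\begin{theo}\label{th:main}
Let $D$ be a tame target. Then $p\asymp Q<\infty$. Consider functions $\psi$ with $\psi\to\infty$ and $\Psi(\infty)=\infty$.
\begin{enumerate}
\item If $\psi$ is admissible, or if $\psi$ is nondecreasing and $D$ is regular, then $N_\psi\sim\Psi$ almost surely.
\item Assume that $m$ is mixing and $D$ is regular. Then $N_\psi\sim\Psi$ almost surely for every such Lipschitz $\psi$ if and only if {\rm(R1)} holds.
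\item If $\psi$ is admissible and {\rm(R2)} holds, then $N_\psi=\Psi+O(\Psi^{1/2}\log^4\Psi)$ almost surely.
\item Assume, in addition to the hypotheses of {\rm(3)}, that $p(\psi(t))=O(\log^{-14}t)$ and that the sets $D_\epsilon\cap\ga D_\epsilon$, $\ga\notin\Ga_0$, have bounded diameters. Then $(N_\psi-\Psi)/\sqrt\Psi$ converges in law to a standard Gaussian variable, and \eqref{eq:lil} holds almost surely.
\end{enumerate}
\end{theo}

If $\Psi(\infty)<\infty$, then $N_\psi$ has bounded mean, so it is almost surely bounded.

\medskip\noindent{\bf Remarks.}
(1) Let $\psi$ be nondecreasing. If $\psi(t+1)-\psi(t)\ge t^{-B}$ for large $t$, then $\psi$ is admissible: for $A>B$, the integrand is eventually at most $p(\psi(t-1))-p(\psi(t+1))$. In all cases, $\psi+c$ is admissible for almost every $c\in\RR$, by Fubini's theorem with $A=2$.

(2) Let $\Ga_0$ be convex-cocompact, with critical exponent $\delta_0$ for $\wt F$. For $C$ large, we have $\sum_{s\le|\alpha|<s+C}W(\alpha)\asymp e^{-(\delta-\delta_0)s}$. This follows from the shadow lemma for $\Ga_0$, or from a direct computation if $\Ga_0$ is elementary. Hence $\delta_0<\delta$ and $p(s)\asymp e^{-(\delta-\delta_0)s}$. The functions allowed in \cite[Theo.~4.1]{PP} are eventually at bounded distance from nondecreasing ones, so that theorem follows from Assertion (1).

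(3) If $\Ga$ is geometrically finite, its almost malnormal geometrically finite subgroups have full cusps. Indeed, parabolic groups are virtually nilpotent, and a proper subgroup of a nilpotent group is properly contained in its normaliser.

(4) If $D$ is the axis of a loxodromic element, then $\delta-\delta_0=P-P_0$, and the diameters in Assertion (4) are bounded \cite[Prop.~2.6]{HP}. So Theorem \ref{th:intro} follows from Theorem \ref{th:main} and Proposition \ref{pr:regular} below. We do not know whether such a $D$ is always regular when $M$ is not compact.

\medskip
We start with a lemma valid for every target.

\begin{lemm}\label{le:stable}
If $r$ is small enough, there is $s_0$ with the following properties. A spiral of $w\in\Sigma$ which meets $[-1,1]$ has length less than $s_0-2$. If $w,w'$ have the same symbols for $|i|\le k$, then each spiral of length at least $s_0$ in the $0$-th block of $w$ corresponds to a spiral in the $0$-th block of $w'$, around the same translate of $D$. Their endpoints differ by at most $2^{-k-1}$.
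\end{lemm}

\begin{proof}
Only finitely many sets $\ga D_\epsilon$ meet $B(x_0,2)$. For small $r$, their boundaries at infinity miss the closures of $B^\pm_{2r}$. This gives the first claim.

Let $[t_1,t_2]$ be a spiral around $\ga D$, of length at least $s_0-1$, starting in the $0$-th block. It lies in $(1,\tau-1)$. The convex function $f(t)=d(\pi g^tw,\ga D)$ equals $\epsilon$ at $t_1$ and $t_2$. Compare the segment with the one joining the projections of its endpoints on $\ga D$. We find $l=l(\epsilon)\ge1$ such that $f\le\epsilon/2$ on $[t_1+l,t_2-l]$, and we may assume that $s_0>2l+2$. By convexity, $f\le\epsilon-c\epsilon/2l$ on $[t_1+c,t_2-c]$ for $0<c\le1$.

Take $\vartheta_r\le\epsilon/4l$ and $c=2^{-k-1}$. Then $[t_1+c,t_2-c]$ is contained in a spiral of $w'$, which lies in its $0$-th block by the first claim. Exchanging the roles of $w$ and $w'$ ends the proof.
\end{proof}

In particular, almost surely every spiral has finite length. For $s\ge s_0$, let $X_n(s)$ be the number of spirals of length at least $s$ in the $n$-th block, and put $q(s)=\PP(X_0(s)\ge1)$. By the ergodic theorem, $\EE X_n(s)=\bar\tau p(s)$. Let $X_n^k(s)$ be the infimum of $X_n(s)$ over the vectors having the given symbols $a_{n-k},\dots,a_{n+k}$. Then
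\begin{equation}\label{eq:sand}
X_n(s+2^{-k})\le X_n^k(s)\le X_n(s)\;.
\end{equation}
For $\psi\ge s_0$, let $Y_\psi(t,w)$ be the number of spirals $[t',t'+\ell]$ in the $0$-th block of $w$ with $\ell\ge\psi(t+t')$.

\begin{lemm}\label{le:freq}
Let $D$ be tame, and let $s,s'\ge s_0+1$.
\begin{enumerate}
\item We have $p(0)<\infty$, $\EE[\tau X_0(s_0)]<\infty$ and $p(s)\asymp p(s+1)\asymp Q(s)$.
\item If $\psi\ge s_0$ is Lipschitz, then
$\EE[Y_\psi(t,\cdot)^2\mid w_-]\lesssim\sum_{\beta\in\cM}W(\beta)\,p(\psi(t+|\beta|))$.
In particular, $\EE X_0(s)^2\lesssim p(s)$.
\item We have $\EE[X_i(s)X_j(s')]\lesssim p(s)p(s')$ for $i\ne j$. If the sets $D_\epsilon\cap\ga D_\epsilon$, $\ga\notin\Ga_0$, have bounded diameters, then $\EE[X_0(s)(X_0(s)-1)]\lesssim p(s)^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
We first check that $\Ga_0$ acts cocompactly on $\partial D_\epsilon\cap\pi\wt\Omega$. In case (b), this follows from the definition of a bounded parabolic point. In case (a), the group $\Ga_0$ acts cocompactly on $D_\epsilon$ minus any equivariant family of open horoballs at its parabolic points. Let $\xi$ be such a point. Its stabiliser in $\Ga_0$ acts cocompactly on $\Lambda-\{\xi\}$. So if $v\in\wt\Omega$ is based deep in the horoball at $\xi$, then each of $v_\pm$ makes a small angle at $\pi v$ with a point of $\Lambda_0$. Hence $d(\pi v,D)<\epsilon$, as required.

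Consequently, spirals start above a compact subset of $M$. Only boundedly many of them start in a unit time interval, and only boundedly many contain the starting time of a given one. Thus $p(0)<\infty$, and $X_0(s_0)\lesssim Z$ for $K$ large, which gives $\EE[\tau X_0(s_0)]<\infty$.

A spiral $[t',t'+\ell]$ in the $0$-th block gives a factorisation $a_0=\beta_0\alpha\beta_1$ with $\alpha\in\Ga_0$, $|\beta_0|=t'+O(1)$ and $|\alpha|=\ell+O(1)$. By \eqref{eq:upper} and Lemma \ref{le:pieces}, we get $p(s)\lesssim Q(s-C)$.

Conversely, let $\alpha\in\Ga_0$ be long and $\alpha^*=f\alpha f'$. An orbit segment from $\Sigma$ to $\alpha^*\Sigma$ has both endpoints at bounded distance from $fD$. Apart from end pieces of bounded length, it lies in $fD_\epsilon$, where it cannot cross $\Ga\Sigma$ by Lemma \ref{le:stable}. By \eqref{eq:lower}, we get $Q(s+C)\lesssim q(s)\le\bar\tau p(s)$.

To finish the proof of (1), we show that $Q(s)\lesssim Q(s+1)$. In case (a), let $\alpha_0$ be a high power of a loxodromic element of $\Ga_0$. For every $\alpha\in\Ga_0$, one of $\alpha\alpha_0^{\pm1}$ has length at least $|\alpha|+1$, and its weight is comparable to $W(\alpha)$. This gives the claim.

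In case (b), the segment $[x_0,\alpha x_0]$ stays at bounded distance from the initial parts, of length $|\alpha|/2$, of the rays from $x_0$ and $\alpha x_0$ to the parabolic point. As $\wt F$ is bounded, $\log W(\alpha)$ is within $O(1)$ of a Lipschitz function of $|\alpha|$. Also $|\alpha\alpha'|\le\max\{|\alpha|,|\alpha'|\}+C$. Since $\Ga_0$ is infinite and finitely generated, it has an element $\alpha_s$ with $s+C+2\le|\alpha_s|\le s+O(1)$. Multiplication by $\alpha_s$ injects $\{s\le|\alpha|<s+1\}$ into $\{s+1\le|\alpha|\le s+O(1)\}$, which again gives the claim.

(2) The number of pairs of overlapping spirals counted by $Y_\psi$ is $O(Y_\psi)$, since the earlier one contains the starting time of the later one. A disjoint pair gives a factorisation $\beta_0\alpha\beta_1\beta_2$, the last cut being at the start of the later spiral. Here $\alpha\in\Ga_0$ and $|\alpha|\ge\psi(t+|\beta_0|)-O(1)$. Now apply \eqref{eq:upper} to single spirals and to disjoint pairs.

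(3) For the first bound, use $X_i(s)\le X_i^0(s-1)$ and \eqref{eq:mix}. If overlaps are bounded, two spirals of length at least $s$ give a factorisation $\beta_0\alpha\beta_1\alpha'\beta_2$, with $\alpha,\alpha'\in\Ga_0$ of length at least $s-O(1)$. Apply \eqref{eq:upper} again.
\end{proof}

\begin{prop}\label{pr:regular}
Let $\Ga_0$ be convex-cocompact and let $D$ be the convex hull of $\Lambda_0$. Then $D$ is regular in each of the following cases.
\begin{enumerate}
\item The length spectrum of $\Ga_0$ is nonarithmetic. In this case $p(s)\sim c_De^{-(\delta-\delta_0)s}$ for some $c_D>0$.
\item The quotient $M$ is compact and $D$ is a geodesic line.
\end{enumerate}
\end{prop}

\begin{proof}
Since spirals are almost surely finite, $\mu^\pm(\Lambda_0)=0$. Let $\chi\ge0$ be continuous with compact support in $\Lambda-\Lambda_0$, with $\sum_{\alpha\in\Ga_0}\chi\circ\alpha=1$. Let $\ell(\eta_-,\eta_+)$ be the time spent in $D_\epsilon$ by the line $(\eta_-,\eta_+)$. Unfolding with (G1) gives
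\begin{equation}\label{eq:unfold}
p(s)=\sum_{\alpha\in\Ga_0}\iint\chi(\eta_-)\chi(\eta_+)\,\one_{\ell(\eta_-,\alpha\eta_+)\ge s}\;\rho(\eta_-,\alpha\eta_+)\,d\mu^-(\eta_-)\,d(\alpha^{-1}_*\mu^+)(\eta_+)\;.
\end{equation}
For $\eta\notin\Lambda_0$ and $\zeta\in\Lambda_0$, put $\lambda(\eta,\zeta)=b_\zeta(y,x_0)$, where $y$ is the point at which the line $(\eta,\zeta)$ crosses $\partial D_\epsilon$. Let $\alpha^{\pm1}x_0$ tend to $\zeta_\pm\in\Lambda_0$. The entry point of $(\eta_-,\alpha\eta_+)$ in $D_\epsilon$ and the image by $\alpha^{-1}$ of its exit point then converge. Hence, uniformly for $\eta_\pm$ in the support of $\chi$,
\begin{equation}\label{eq:length}
\ell(\eta_-,\alpha\eta_+)=|\alpha|+\lambda(\eta_-,\zeta_+)+\lambda(\eta_+,\zeta_-)+o(1)\;.
\end{equation}
By (G1) and (G3), we also have
\[
\rho(\eta_-,\alpha\eta_+)\,\frac{d\alpha_*^{-1}\mu^+}{d\mu^+}(\eta_+)\sim W(\alpha)\,\rho(\eta_-,\zeta_+)\,\rho(\zeta_-,\eta_+)\;.
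\]

(1) Add a constant to $\wt F$ so that $\delta_0>0$. Let $\mu_0^\pm$ and $m_0$ be the Patterson and Gibbs measures of $\Ga_0$. As $m_0$ is finite and mixing, \cite[Theo.~9.1]{PPS} says that, with $\Delta$ denoting Dirac masses,
\[
\delta_0\|m_0\|e^{-\delta_0t}\sum_{\alpha\in\Ga_0,\ |\alpha|\le t}e^{\delta|\alpha|}W(\alpha)\,\Delta_{\alpha^{-1}x_0}\otimes\Delta_{\alpha x_0}\longrightarrow\mu_0^-\otimes\mu_0^+\;.
\]
So the triples $(\alpha^{-1}x_0,\alpha x_0,|\alpha|-s)$, weighted by $e^{(\delta-\delta_0)s}W(\alpha)$, converge to the measure $\|m_0\|^{-1}\mu_0^-\otimes\mu_0^+\otimes e^{-(\delta-\delta_0)t}dt$. The tails as $t\to+\infty$ are uniformly small, and the last factor has no atom. We may thus pass to the limit in \eqref{eq:unfold}. We get $c_D=I^-I^+/((\delta-\delta_0)\|m_0\|)$, where
\[
I^-=\iint\chi(\eta)\,\rho(\eta,\zeta)\,e^{(\delta-\delta_0)\lambda(\eta,\zeta)}\,d\mu^-(\eta)\,d\mu^+_0(\zeta)
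\]
and $I^+$ is the same integral with $\rho(\zeta,\eta)\,d\mu^+(\eta)\,d\mu_0^-(\zeta)$.

(2) Now $\zeta_\pm$ are the two endpoints of $D$. By \eqref{eq:unfold}, \eqref{eq:length} and $p\asymp Q$, it suffices to prove that the level sets of $\lambda(\cdot,\zeta_-)$ are $\mu^+$-null. Such a level set consists of the forward endpoints of the zero set $\mathcal Z$ of $f(v)=d(\pi v,D)-\epsilon$ in a strong unstable leaf issued from $\zeta_-$. Near $\mathcal Z$, the function $f$ is smooth. Its differential along the leaf does not vanish on $\mathcal Z$, since a line issued from $\zeta_-$ cannot meet $D$ orthogonally.

Suppose that the level set has positive measure. As $M$ is compact, $\mu^+$ is doubling by the shadow lemma. Choose $v\in\mathcal Z$ such that $v_+$ is a density point. Let $B_t$ be the ball of a small fixed radius around $g^tv$ in its leaf, and let $f_t=f\circ g^{-t}$ on $B_t$. Then $g^t\mathcal Z$ is $o(1)$-dense in $B_t$ as $t\to\infty$. Hence $\|f_t\|_{C^0}=o(\|f_t\|_{C^1})$.

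The leaves are smooth, with uniform bounds on all derivatives. By interpolation, $\|f_t\|_{C^{j-1}}=o(\|f_t\|_{C^j})$ for every $j\ge1$. Along the leaves, $g^{-t}$ contracts by factors between $e^{-\kappa t}$ and $e^{-t}$. So $\|f_t\|_{C^j}\gtrsim e^{-\kappa t}$. On the other hand, for fixed $n$ and large $t$, the chain rule gives
\[
\|f_{t+n}\|_{C^j}\le C_je^{-jn}\|f_t\|_{C^j}+C_{j,n}\|f_t\|_{C^{j-1}}\le2C_je^{-jn}\|f_t\|_{C^j}\;.
\]
These bounds are contradictory if $j>\kappa$ and $n$ is large.
\end{proof}

We now prove Theorem \ref{th:main}. Write almost every $v$ as $g^tw$, with $w\in\Sigma$ and $0\le t<\tau(w)$. The law of $w$ is then $\tau\PP/\bar\tau$, which is equivalent to $\PP$.

\begin{proof}[Proof of Assertions {\rm(1)} and {\rm(3)}]
Let $\psi$ be admissible. By Fubini's theorem, there is $t_0$ such that the integrand in the definition of admissibility is summable along $t_n=t_0+n\bar\tau$. Discarding finitely many indices, put
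\[
s_n=\psi(t_n),\quad u_n=p(s_n),\quad k_n=\lceil\log^2n\rceil,\quad Y_n=X_n^{k_n}(s_n),\quad N^*(n)=\sum_{i<n}X_i(s_i)\;.
\]
Write $\Psi_n=\Psi(n\bar\tau)=\bar\tau\sum_{i<n}u_i+O(1)$. By \eqref{eq:sand}, we have $\sum_n\EE|X_n(s_n)-Y_n|<\infty$. So almost surely
\[
N^*(n)-\Psi_n=\sum_{i<n}(Y_i-\EE Y_i)+O(1)\;.
\]
For $i<j$, Lemma \ref{le:freq} and \eqref{eq:mix} give $|{\rm Cov}(Y_i,Y_j)|\lesssim u_i^2\min\{1,2^{-(j-i-k_i-k_j)}\}$. Hence, for every finite set $J$,
\begin{equation}\label{eq:var}
{\rm Var}\sum_{i\in J}Y_i\lesssim\sum_{i\in J}u_i(1+k_iu_i)\;.
\end{equation}
Either $u_i\le i^{-1/2}$, or $\Psi_i\gtrsim iu_i\ge i^{1/2}$. In both cases $k_iu_i\lesssim\log^2\Psi_i$. By Lemma \ref{le:GK}, almost surely
\begin{equation}\label{eq:star}
N^*(n)=\Psi_n+O(\Psi_n^{1/2}\log^3\Psi_n)\;.
\end{equation}

Let $\lambda>1$. By Birkhoff's theorem, the $n$-th block eventually lies in $[t_n/\lambda,\lambda t_n]$. Apply \eqref{eq:star} to the admissible functions $\psi(\cdot/\lambda)$ and $\psi(\lambda\,\cdot)$. By monotonicity, all limit points of $N_\psi/\Psi$ lie in $[1/\lambda,\lambda]$, so $N_\psi\sim\Psi$. If $\psi$ is only nondecreasing and $D$ is regular, squeeze $\psi$ between admissible functions $\psi\pm c$ and let $c\to0$. This proves (1).

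Now assume (R2). Then $\EE\tau^2<\infty$, and the correlations of $\tau$ decay exponentially by Proposition \ref{pr:section}. Lemma \ref{le:GK} gives $\tau_n=n\bar\tau+O(n^{1/2}\log^{7/4}n)$. So the $n$-th block eventually lies in $[t_{n-e_n},t_{n+e_n}]$, where $e_n=\lceil n^{1/2}\log^2n\rceil$. Put
\[
\Delta(n)=\sum_{i\le n}\big(X_i(s_{i-e_i})-X_i(s_{i+e_i})\big),\qquad H(n)=2+\sum_{i\le n}u_i\,i^{-1/2}\log^2i\;.
\]
If $T$ belongs to the $n$-th block, then
\begin{equation}\label{eq:clock}
N^*(n)-\Delta(n)-O(1)\le N_\psi(v,T)\le N^*(n+1)+\Delta(n)+O(1)\;.
\end{equation}
As $(u_i)$ is nonincreasing, $\Psi_{n+2e_n}-\Psi_{n-2e_n}\lesssim H(n)$, which also bounds $|\Psi(T)-\Psi_n|$. Summation by parts gives
\[
\EE\Delta(n)\lesssim\sum_{j\le2n}e_j(u_j-u_{j+1})\lesssim H(n)\;.
\]
Since $\Delta$ is nondecreasing, Markov's inequality at the dyadic levels of $H$ gives $\Delta=O(H\log^2H)$ almost surely. Finally $\Psi_i\lesssim i$, so that
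\[
H(n)\lesssim1+\sum_{i\le n}u_i\Psi_i^{-1/2}\log^2\Psi_i\lesssim\Psi_n^{1/2}\log^2\Psi_n\;.
\]
Together with \eqref{eq:star} and \eqref{eq:clock}, this proves (3).
\end{proof}

\begin{proof}[Proof of Assertion {\rm(4)}]
We keep the same notation. Since $\Psi_i\lesssim i$, we have
\[
V_n:=\sum_{i\le n}u_i\log^{-6}i\lesssim\Psi_n\log^{-6}\Psi_n\;.
\]
The series $\sum u_i\,i^{-1}\log^{10}i$ converges. By the Cauchy-Schwarz inequality, $H(n)\lesssim V_n^{1/2}$. Thus $H\log^2H=o(\Psi_n^{1/2})$.

We use Bernstein's method of large and small intervals. Define $n_{j+1}=n_j+k_{n_j}^4$, with $n_0$ large. Call the first $4k_{n_j}$ integers of $[n_j,n_{j+1})$ a {\it gap}, and let $I_j$ be the set of the other ones. Put $S_j=\sum_{i\in I_j}Y_i$, $\zeta_j=\min\{S_j,1\}$ and $q_j=\EE\zeta_j$.

By monotonicity, the sum of the $u_i$ over the gaps up to $n$ is $O(V_n)$. By Lemma \ref{le:freq} (3), the first two moments of $S_j-\zeta_j$ are at most
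\[
\EE[S_j(S_j-1)]\lesssim\Big(\sum_{i\in I_j}u_i\Big)^2\lesssim\sum_{i\in I_j}u_i\log^{-6}i\;.
\]
Apply Lemma \ref{le:GK} to the $Y_i$ in the gaps, using \eqref{eq:var}, and to the $S_j-\zeta_j$, using \eqref{eq:mix}. We get, almost surely,
\[
N^*(n)-\Psi_n=\sum_{j<J}(\zeta_j-q_j)+o(\Psi_n^{1/2}),\qquad\sum_{j<J}q_j(1-q_j)\sim\Psi_n\;.
\]
This holds first for $n=n_J$, and then for $n_J\le n\le n_{J+1}$ by monotonicity.

Given the symbols of index at most $n_j+2k_{n_j}$, which determine the earlier $\zeta_i$, the mean of $\zeta_j$ is $q_j+O(2^{-k_{n_j}})$ by \eqref{eq:mix}. These errors are summable. So the total variation distance between the law of $(\zeta_j)_{j\ge J}$ and that of independent Bernoulli variables tends to $0$ as $J\to\infty$. The same holds under $\tau\PP/\bar\tau$, by approximating the density in $L^1$ with functions of finitely many symbols. Lindeberg's theorem and Kolmogorov's law of the iterated logarithm now give both conclusions for $N^*$.

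The law \eqref{eq:lil} follows by \eqref{eq:clock}. For the central limit theorem, we must also replace the index of the block containing $T$ by $n=\lfloor T/\bar\tau\rfloor$. Eventually this changes $N^*$ by at most $N^*(n+2e_n)-N^*(n-2e_n)$, whose mean is $O(H(n))=o(\Psi_n^{1/2})$.
\end{proof}

\begin{proof}[Proof of Assertion {\rm(2)}]
Assume (R1), and let $\psi$ be Lipschitz. We may suppose that $\psi\ge s_0+1$. Translates of $\psi$ are Lipschitz, so by Fubini's theorem it suffices to treat $\PP$-almost every $w\in\Sigma$.

Let $\cF_n$ be the $\sigma$-algebra generated by $(a_i)_{i<n}$; the time $\tau_n$ is $\cF_n$-measurable. The number of $\psi$-spirals in the $n$-th block is $Y_\psi(\tau_n,\sigma^nw)$. Let $U(t)$ be the bounded function on the right hand side of Lemma \ref{le:freq} (2). We have $p(\psi(t))\asymp\Psi(t+1)-\Psi(t)$. By Lemma \ref{le:pieces}, for any $1$-separated times $t_n\in[0,T]$,
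\begin{equation}\label{eq:sep}
\sum_nU(t_n)\lesssim\Psi(T)+1\;.
\end{equation}
Moreover, since a spiral of the $0$-th block starts before time $\tau$ and $\EE[\tau X_0(s_0)]<\infty$,
\begin{equation}\label{eq:mean}
\int_0^T\EE Y_\psi(t,\cdot)\,dt=\bar\tau\Psi(T)+O(1)\;.
\end{equation}

\noindent{\it Step 1: reduction to a sum over returns.}
Fix a large integer $k$ and a small $h>0$. Let $Y_j^+(w)$ and $Y_j^-(w)$ be the supremum and the infimum of $Y_\psi(t,w')$ over $t\in[jh,(j+1)h)$ and over the $w'$ having the same symbols as $w$ for $|i|\le k$. By Lemma \ref{le:stable}, for these $t$ and some $c=O(h+2^{-k})$,
\begin{equation}\label{eq:pm}
Y_{\psi+c}(t,\cdot)\le Y_j^-\le Y_j^+\le Y_{\psi-c}(t,\cdot)\;.
\end{equation}
Fix a sign. Let $C$ range over the sets obtained by fixing $a_{-k},\dots,a_{-1}$. Put $A_j=\EE[Y_j^\pm\mid C]$ if there is $n$ with $\tau_n\in[jh,(j+1)h)$ and $\sigma^nw\in C$. Put $A_j=0$ if there is no return in this interval.

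The variable $Y^\pm_{\lfloor\tau_n/h\rfloor}(\sigma^nw)$ is $\cF_{n+k+1}$-measurable. Given $\cF_n$, its mean is $(1+O(2^{-k}))A_{\lfloor\tau_n/h\rfloor}$, by Proposition \ref{pr:section} (2), and its second moment is $O(U(\tau_n))$. Apply the strong law for martingales on each residue class modulo $k+1$. With \eqref{eq:sep}, we get almost surely
\begin{equation}\label{eq:comp}
\sum_{\tau_n\le T}Y^\pm_{\lfloor\tau_n/h\rfloor}(\sigma^nw)=(1+O(2^{-k}))\sum_{j\le T/h}A_j+o(\Psi(T))\;.
\end{equation}
Since $A_j$ is bounded, this also holds without the last term of the left hand sum. Put $d_j=U(jh)$ and $E_J=\sum_{j\le J}d_j$. Then $A_j\lesssim d_j$, and $E_J\asymp\Psi(Jh)/h$ for large $J$. We claim that almost surely
\begin{equation}\label{eq:claim}
\sum_{j\le J}A_j=\frac h{\bar\tau}\sum_{j\le J}\EE Y_j^\pm+o(E_J)\;.
\end{equation}
Granting this, \eqref{eq:mean}, \eqref{eq:pm} and \eqref{eq:comp} place $N_\psi$ asymptotically between $\int_0^Tp(\psi+c)$ and $\int_0^Tp(\psi-c)$, up to factors $1+O(2^{-k})$. Letting $k\to\infty$ and $h\to0$, the regularity of $D$ gives $N_\psi\sim\Psi$.

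\smallskip\noindent{\it Step 2: a renewal theorem.}
For each $C$, and also for $C=\Sigma$, we have, as $t\to\infty$ and uniformly for almost all $w_-$,
\begin{equation}\label{eq:renew}
\PP\big(\exists n:\ \tau_n\in[t,t+h),\ \sigma^nw\in C\bigm|w_-\big)\longrightarrow h\,\PP(C)/\bar\tau\;.
\end{equation}
Indeed, given $\vartheta>0$, split $R^-$ into finitely many sets $O$ of small diameter. Let $w_-$ range over $O$, with $w_+$ fixed. By the formula in Proposition \ref{pr:section} (1), all the $\tau_n$ vary by at most $\vartheta$. The conditional density of $w_+$ varies by a factor at most $1+\vartheta$. For $n\ge k$, the condition $\sigma^nw\in C$ depends only on $w_+$, and the indices $n<k$ contribute $o(1)$. Now apply the mixing of $m$ to the flow box of height $\vartheta$ over $O\times R^+$ and to flow boxes of heights $h\pm4\vartheta$ over $C$. Letting $\vartheta\to0$ gives \eqref{eq:renew}. As the total masses converge too, the convergence holds in the $\ell^1$ norm over $C$.

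Let $\cG_j$ be the filtration $(\cF_n)$ stopped at the first return at or after time $jh$. The variable $A_j$ is $\cG_j$-measurable. For a fixed integer $L$, the strong law for martingales gives
\[
\sum_{j\le J}\big(A_j-\EE[A_j\mid\cG_{j-2L}]\big)=o(E_J)\;.
\]
Let $l_j$ be the length of the interval $(\tau_n,\tau_{n+1}]$ containing the time $T_j=(j-2L)h$. When $l_j<Lh$, Equation \eqref{eq:renew} shows that $\EE[A_j\mid\cG_{j-2L}]$ differs from $\frac h{\bar\tau}\EE Y_j^\pm$ by at most $\varepsilon_Ld_j$, where $\varepsilon_L\to0$ as $L\to\infty$. So \eqref{eq:claim} will follow if we prove that almost surely
\begin{equation}\label{eq:long}
\lim_{L\to\infty}\limsup_{J\to\infty}\frac1{E_J}\sum_{j\le J}d_j\one_{l_j\ge Lh}=0\;.
\end{equation}

\noindent{\it Step 3: long blocks.}
Put $G(x)=\EE[\,|a_0|\,;\ |a_0|\ge x]$. The returns are $1$-separated, so for $x\ge1$,
\begin{equation}\label{eq:G}
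\sum_n\PP(\tau_n<T_j\le\tau_{n+1},\ l_j\ge x\mid\cF_n)\le2\sum_{i\ge0}\PP(|a_0|\ge\max\{i,x\})\lesssim G(x)\;.
\end{equation}
By Lemma \ref{le:moments}, it follows that
\[
\sum_j\frac{d_j}{E_j}\,\PP(l_j>E_j^{1/4})\lesssim1+\int_1^\infty G(x^{1/4})\frac{dx}x<\infty\;.
\]
By Kronecker's lemma, the indices with $l_j>E_j^{1/4}$ contribute $o(E_J)$ to the sum in \eqref{eq:long}.

Let $S_J$ be the contribution of the other indices, and split it according to the block containing $T_j$. The term coming from the $n$-th block is $\cF_{n+1}$-measurable and is $O(E_J^{1/4})$. By \eqref{eq:G}, the conditional means given $\cF_n$ add up to at most $C_1G(Lh)E_J$, with $C_1$ independent of $L$. Chebyshev's inequality gives
\[
\PP\big(S_J>C_1G(Lh)E_J+E_J^{3/4}\big)\lesssim E_J^{-1/4}\;.
\]
Apply the Borel-Cantelli lemma at the dyadic levels of $E_J$. As $S_J$ is nondecreasing, $\limsup S_J/E_J\le2C_1G(Lh)$. This proves \eqref{eq:long}, hence the sufficiency of (R1).

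\smallskip\noindent{\it Step 4: necessity.}
Assume that (R1) fails. Let $K$ be a compact set containing the initial vectors of all the spirals of vectors of $\wt\Omega$. Then $\sum_j\omega_K(4^j)=\infty$. By mixing, we can choose intervals $I_j$ of length $4^j$, very far apart, such that the events $B_j=\{v:g^tv\notin K\text{ for }t\in I_j\}$ satisfy $m(B_i\cap B_j)\le2m(B_i)m(B_j)$ for $i\ne j$. Then $m(\limsup B_j)>0$.

Choose an increasing sequence $s_j$ with $p(s_j)\asymp2^{-j}$, and let $\psi(t)=\min_j(s_j+d(t,I_j))$. This function is Lipschitz and tends to infinity. Since $\bar\tau\int_{s_0}^\infty p\le\EE[\tau X_0(s_0)]<\infty$, the function $\Psi$ increases by $O(1)$ between consecutive intervals. On $I_j$, it increases by an amount comparable to $2^j$, hence by a definite factor. But $N_\psi(v,\cdot)$ is constant on $I_j$ if $v\in B_j$. So $N_\psi\not\sim\Psi$ on $\limsup B_j$.
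\end{proof}

\section{Spiraling around arbitrary convex subsets}\label{sec:general}

When $D$ is not tame, a single excursion out of a compact set may produce a large number of long spirals. We do not obtain a counting result in this case. There is nevertheless a zero-one law. Let $\Theta(s)\in[0,\infty]$ be the smallest median, for $m$, of the first positive time at which a spiral of length at least $s$ starts.

\begin{theo}\label{th:general}
Let $D$ be any target, and let $\psi$ be nondecreasing and unbounded. For $m$-almost every $v$, the spirals $[t,t+\ell]$ of $v$ satisfy
\[
\limsup_{t\to\infty}\,(\ell-\psi(t))=\sup\Big\{c\in\RR:\int^\infty\frac{dt}{\Theta(\psi(t)+c)}=\infty\Big\}\in[-\infty,+\infty]\;.
\]
The same holds with $q$ in place of $1/\Theta$.
\end{theo}

\begin{proof}
We may assume that $q>0$ everywhere, since otherwise both sides are $-\infty$. By monotonicity, for every $\lambda>0$, the series $\sum_nq(\psi(\lambda n)+c)$ converges if and only if $\int^\infty q(\psi(t)+c)\,dt$ does. The $n$-th block eventually lies in $[n\bar\tau/2,2n\bar\tau]$.

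If the integral converges, the Borel-Cantelli lemma shows that the upper limit is at most $c$. If it diverges, put $s_n=\psi(2n\bar\tau)+c$. By \eqref{eq:sand}, the event $\{X_n^k(s_n-2^{-k})\ge1\}$ has probability at least $q(s_n)$. Restrict to a residue class modulo $2k+1$ on which the series diverges. By \eqref{eq:mix}, conditioning on the earlier events at most halves these probabilities. So infinitely many of them occur almost surely, and the upper limit is at least $c-2^{-k}$ for every $k$. This proves the statement with $q$.

Let $n_s$ be the first $n\ge0$ with $X_n(s)\ge1$. The same arguments give
\[
\PP(n_s<n)\le n\,q(s),\qquad\PP\big(n_s\ge(2k+1)n\big)\le\big(1-q(s+2^{-k})/2\big)^n\;.
\]
The time whose median is $\Theta(s)$ is almost surely asymptotic to $\bar\tau n_s$ as $s\to\infty$. The law of $w$ under $m$ is absolutely continuous with respect to $\PP$. Hence, for fixed $k$ and large $s$, we have $q(s+2^{-k})\lesssim1/\Theta(s)\lesssim q(s)$. The result follows.
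\end{proof}

\begin{proof}[Proof of Theorem \ref{th:klein}]
Here $\wt F=0$, $W(\ga)=e^{-\delta|\ga|}$, and $D$ is the convex hull of $\Lambda_0$. We use the following facts on nonelementary geometrically finite Kleinian groups \cite{DOP,Rob}. Their Bowen-Margulis measure is finite. Their critical exponent exceeds half the rank of any of their cusps. We have $\delta_0<\delta$. The number of $\alpha\in\Ga_0$ with $|\alpha|\le l$ is asymptotic to a constant times $e^{\delta_0l}$, and the pairs $(\alpha^{-1}x_0,\alpha x_0)$ equidistribute towards a product of measures without atoms.

Choose a $\Ga$-equivariant family of small disjoint horoballs at the parabolic points of $\Ga$. The group $\Ga_0$ acts cocompactly on $D_\epsilon$ minus the open horoballs at its own parabolic points. This holds however small the horoballs are, so $D$ is a target. We shrink the horoballs so that they are far from $\pi\Sigma$. By Theorem \ref{th:general}, it suffices to prove that
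\begin{equation}\label{eq:conv}
q(s)\asymp\sum_{j+l+j'\ge s}e^{-(2\delta-k)(j+j')-(\delta-\delta_0)l}\;,
\end{equation}
where $j,l,j'$ are nonnegative integers. Indeed, the right hand side is comparable to $q_*(s)$. If $\Ga_0$ has no parabolic point, this was shown in the proof of Lemma \ref{le:freq}, so assume that it has one.

\smallskip\noindent{\it One cusp.}
Put a parabolic point of $\Ga_0$ at infinity in the upper halfspace $\{(x,z):z>0\}$, with horoball $\mathcal H=\{z\ge1\}$. Let $k_0\le k_1\le k$ be its ranks in $\Ga_0$ and $\Ga$. By Bieberbach's theorem, a finite index subgroup $\Pi$ of its stabiliser in $\Ga$ acts as a lattice of translations on an affine subspace $E_1$ of dimension $k_1$. The set $\Lambda-\{\infty\}$ is at bounded distance from $E_1$. The set $\Lambda_0-\{\infty\}$ is at bounded distance from an affine subspace $E_0\subset E_1$ of dimension $k_0$. Thus
\[
D_\epsilon\cap\mathcal H\subset\{(x,z):d(x,E_0)\le Cz\}\;.
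\]

A line with endpoints in $\Lambda-\{\infty\}$ which crosses $\mathcal H$ enters it near $\ga x_0$ and leaves it near $\ga\beta x_0$, with $\ga,\beta\in\Pi$. Let $i\ge j\ge0$ be the integral parts of $\log(1+\|\beta\|)$ and $\log(1+\|\beta^\perp\|)$. Here $\|\beta\|$ is the Euclidean translation length, and $\beta^\perp$ is the component orthogonal to $E_0$. The line is a half-circle of radius $\varrho\asymp e^i$, and $|\beta|=2i+O(1)$.

We claim that the line spends time at most $2i-j+O(1)$ in $D_\epsilon\cap\mathcal H$. This time is at most $i+O(1)$, unless the two ends of this part of the line lie on opposite sides of the summit, at heights $z_1,z_2\le\varrho/2$. In that case, the above inclusion gives $e^j\lesssim z_1+z_2$. The time is $\log(\varrho^2/z_1z_2)+O(1)$ with $z_1,z_2\ge1$, and the claim follows.

There are $O(e^{k_0i+(k_1-k_0)j})$ elements $\beta$ with given $(i,j)$. Put $n=2i-2j$. These elements allow a time at most $j+n+O(1)$, and their total weight is
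\begin{equation}\label{eq:cusp}
O\big(e^{-(2\delta-k_1)j-(\delta-k_0/2)n}\big)\;.
\end{equation}

\noindent{\it Upper bound.}
A spiral consists of an initial part in one such horoball, a middle part with both ends near a translate of $\Ga_0x_0$, and a final part in another horoball. Some of these parts may be empty. The complete crossings of these horoballs lie in the block of the spiral. So, up to inserting elements of a finite set, we get a factorisation $a_0=\beta_0\beta\alpha\beta'\beta_1$. Here $\alpha\in\Ga_0$, and $\beta,\beta'$ are as above, for cusps in a finite list.

Now use \eqref{eq:upper}, Lemma \ref{le:pieces} and \eqref{eq:cusp}. The elements $\alpha$ with $l\le|\alpha|<l+1$ have total weight $O(e^{-(\delta-\delta_0)l})$. Since $\delta-k_0/2>\delta-\delta_0$, the convolutions in the variables $n$ and $n'$ are absorbed by this term. This gives the upper bound in \eqref{eq:conv}.

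\smallskip\noindent{\it Lower bound.}
Take a cusp with $k_1=k$, and let $j,l,j'$ exceed a large constant. Let $\beta,\beta'\in\Pi$ have Euclidean lengths in $[e^j,e^{j+1})$ and $[e^{j'},e^{j'+1})$. Let $\alpha\in\Ga_0$ satisfy $l\le|\alpha|<l+1$, with $\alpha^{\pm1}x_0$ outside a fixed small neighbourhood of $\infty$. There are $\asymp e^{k(j+j')+\delta_0l}$ such triples.

Put $\ga=\beta\alpha\beta'$. The segment $[x_0,\ga x_0]$ passes at bounded distance from $\beta x_0$ and $\beta\alpha x_0$. So $|\ga|=2j+l+2j'+O(1)$. The points where it leaves $\mathcal H$ and enters $\ga\mathcal H$ determine the triple up to bounded ambiguity.

The descent in $\mathcal H$, the middle part and the ascent in $\ga\mathcal H$ all stay at bounded distance from $\beta D$. Hence an orbit segment from $\Sigma$ to $\ga^*\Sigma$ contains a spiral of length at least $j+l+j'-O(1)$. Except for a bounded time, it is in this spiral or in a horoball, so it crosses $\Ga\Sigma$ boundedly many times. Equation \eqref{eq:lower} now gives the lower bound in \eqref{eq:conv}.
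\end{proof}

\section{An arithmetic application}

\begin{proof}[Proof of Corollary \ref{co:arith}]
Take $\wt M=\HH^2_\RR$, $\wt F=0$ and $D=(r_0,r_0')$. Then $m$ is the Liouville measure. It is mixing, and it satisfies (R1) because $\omega_K$ decays exponentially for $K$ large.

We first compute $p$. The curve $\Ga_0\backslash\partial D_\epsilon$ has length $2\ell_0\cosh\epsilon$. The flux of $m$ through it, per unit length and at angle $\theta$ with the inward normal, is $\cos\theta\,d\theta/(2\pi\mathcal A)$. At time $t$ after such an entry, the hyperbolic sine of the signed distance to $D$ is $\sinh\epsilon\cosh t-\cosh\epsilon\cos\theta\sinh t$. So the spiral has length at least $s$ exactly when
\[
\tanh\epsilon\,\tanh(s/2)\le\cos\theta\le\tanh\epsilon\,\coth(s/2)\;.
\]
For $s\ge2\epsilon$, we obtain
\[
p(s)=\frac{2\ell_0}{\pi\mathcal A}\Bigg(\sqrt{1+\frac{\sinh^2\epsilon}{\cosh^2(s/2)}}-\sqrt{1-\frac{\sinh^2\epsilon}{\sinh^2(s/2)}}\,\Bigg)\sim\frac{8\ell_0\sinh^2\epsilon}{\pi\mathcal A}\,e^{-s}\;.
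\]
In particular $D$ is regular. We choose $\sinh\epsilon=1/2$.

The point $x+iz$ is within distance $\epsilon$ of the line $(r,r')$ exactly when $|(x-r)(x-r')+z^2|\le z/h(r)$. Let $r$ be the endpoint nearer to $x$, and put $y=h(r)|x-r|$. Solving this inequality shows that the geodesic $t\mapsto x+ie^{-t}$ has a long spiral around $(r,r')$ if and only if $y$ is small. The spiral then starts at time $\log h(r)+O(y)$ and has length $-\log(2y)+O(y)$.

Put $\psi(t)=-\log(2\varphi(e^t))$ for large $t$. For almost every $x$, there is $v$ with $v_+=x$ which satisfies the conclusion of Theorem \ref{th:main} (1) or (2) for all the functions $\psi(\cdot+t_0)+c$ with $t_0,c\in\mathbb Q$. After a shift of time, the geodesic of $v$ is asymptotic to the vertical one. By the convexity estimate in the proof of Lemma \ref{le:stable}, their long spirals correspond, with errors $o(1)$ on their endpoints.

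So for every rational $c>0$, the number to be estimated lies asymptotically between $\int^{\log H}p(\psi(t)+c)\,dt$ and $\int^{\log H}p(\psi(t)-c)\,dt$. Since $p(\psi(t))\sim\frac{4\ell_0}{\pi\mathcal A}\varphi(e^t)$, the result follows by letting $c\to0$.
\end{proof}

\begin{thebibliography}{HNVZ}
\small
\bibitem[AMS]{AMS} H.~Abels, G.~Margulis, G.~Soifer, {\it Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).
\bibitem[Bou]{Bou} M.~Bourdon, {\it Structure conforme au bord et flot g\'eod\'esique d'un CAT$(-1)$-espace}, Enseign. Math. 41 (1995).
\bibitem[Bow]{Bow} B.~Bowditch, {\it Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995).
\bibitem[BT]{BT} H.~Bray, G.~Tiozzo, {\it A global shadow lemma and logarithm law for geometrically finite Hilbert geometries}, arXiv:2111.04618.
\bibitem[CK]{CK} N.~Chernov, D.~Kleinbock, {\it Dynamical Borel-Cantelli lemmas for Gibbs measures}, Israel J. Math. 122 (2001).
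\bibitem[DOP]{DOP} F.~Dal'Bo, J.-P.~Otal, M.~Peign\'e, {\it S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. 118 (2000).
\bibitem[DFL]{DFL} D.~Dolgopyat, B.~Fayad, S.~Liu, {\it Multiple Borel Cantelli Lemma in dynamics and MultiLog law for recurrence}, arXiv:2103.08382.
\bibitem[FSU]{FSU} L.~Fishman, D.~Simmons, M.~Urba\'nski, {\it Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, arXiv:1301.5630.
\bibitem[GN]{GN} A.~Ghosh, D.~Nandi, {\it Diophantine approximations, large intersections and geodesics in negative curvature}, arXiv:1911.01406.
\bibitem[Har]{Har} G.~Harman, {\it Metric number theory}, Oxford Univ. Press, 1998.
\bibitem[HNVZ]{HNVZ} N.~Haydn, M.~Nicol, S.~Vaienti, L.~Zhang, {\it Central limit theorems for the shrinking target problem}, J. Stat. Phys. 153 (2013).
\bibitem[HP]{HP} S.~Hersonsky, F.~Paulin, {\it On the almost sure spiraling of geodesics in negatively curved manifolds}, J. Differential Geom. 85 (2010).
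\bibitem[KO]{KO} D.~Kelmer, H.~Oh, {\it Shrinking targets for the geodesic flow on geometrically finite hyperbolic manifolds}, arXiv:1812.05251.
\bibitem[LP]{LP} J.~Li, W.~Pan, {\it Exponential mixing of geodesic flows for geometrically finite hyperbolic manifolds with cusps}, arXiv:2009.12886.
\bibitem[PaP]{PaP} J.~Parkkonen, F.~Paulin, {\it Spiraling spectra of geodesic lines in negatively curved manifolds}, Math. Z. 268 (2011).
\bibitem[PP]{PP} F.~Paulin, M.~Pollicott, {\it Logarithm laws for equilibrium states in negative curvature}, arXiv:1405.2320.
\bibitem[PPS]{PPS} F.~Paulin, M.~Pollicott, B.~Schapira, {\it Equilibrium states in negative curvature}, Ast\'erisque 373 (2015).
\bibitem[PS]{PS} V.~Pit, B.~Schapira, {\it Finiteness of Gibbs measures on noncompact manifolds with pinched negative curvature}, arXiv:1610.03255.
\bibitem[RL]{RL} J.~Rivera-Letelier, {\it A connecting lemma for rational maps satisfying a no-growth condition}, Ergodic Theory Dynam. Systems 27 (2007).
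\bibitem[Rob]{Rob} T.~Roblin, {\it Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. France 95 (2003).
\bibitem[Sch]{Sch} W.~M.~Schmidt, {\it A metrical theorem in diophantine approximation}, Canad. J. Math. 12 (1960).
\bibitem[SV]{SV} B.~Stratmann, S.~Velani, {\it The Patterson measure for geometrically finite groups with parabolic elements, new and old}, Proc. London Math. Soc. 71 (1995).
\end{thebibliography}

\end{document}
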